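\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\tilde O}
\newcommand{\Poi}{\mathrm{Poi}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sublinear-Time Density Estimation\\ with the Optimal Approximation Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider data structures that store $k$ distributions over a domain of size $n$ and, from $n/s$ samples of an unknown distribution $p$, report a stored distribution whose $\ell_1$ distance to $p$ is at most $C\cdot\OPT+\eps$. Earlier data structures that are sublinear in both samples and query time require $p$ to be essentially one of the stored distributions. We remove this assumption and obtain $C=3$ for arbitrary $p$, with space $\tO(nk+k^{1+\rho})$ and query time $\tO(n+k^{1-\Omega(\eps\rho/\log(2s/\eps))})$. This holds for all sample sizes from $n$ down to the statistical limit. We also show that $3$ is a computational threshold. In an adaptive extension of the list-of-points model, for fixed small $\eps$, fixed $\rho$ and large $s$, the best query exponent is $1-\Theta(\eps\rho/\log s)$ for every $C\ge3$, and $1-\exp(-\Theta(s/\eps^2))$ for every $1\le C<3$.
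\end{abstract}

\section{Introduction}

In discrete density estimation we are given distributions $v_1,\dots,v_k$ over $[n]$, which we may preprocess, and later receive samples from an unknown distribution $p$. We must find an index $j$ with
\begin{equation}\label{eq:goal}
\|p-v_j\|_1\le C\cdot\OPT+\eps,\qquad \OPT=\min_i\|p-v_i\|_1 .
\end{equation}
Following Aamand, Andoni, Chen, Indyk, Narayanan and Silwal~\cite{A23}, we call the problem \emph{proper} when $p$ is one of the $v_i$ and \emph{improper} when $p$ is arbitrary. In both cases the output is one of the $v_i$.

The problem without preprocessing is well understood. A sample of size $O(\eps^{-2}\log k)$ gives $C=3$~\cite{Yat85,DL01}, and no smaller factor is possible with a sample size independent of $n$~\cite{BKM19,AACS26}. Very recently the factor $3$ was achieved in time $O(k\eps^{-2}\log k)$~\cite{Zou26,Good26}.

Much less is known about query time sublinear in $k$. One can learn $p$ from $O(n/\eps^2)$ samples and run a nearest neighbor search. With fewer samples we know of two results.
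\begin{itemize}
\item The main theorem of~\cite{A23} uses $\Theta(n/(\eps^2(\log k)^{1/4}))$ samples, $\tO(nk^2)$ space and $\tO(n)+k^{1-1/(\log k)^{1/4}}$ query time. It assumes that some $v_i$ is within $\ell_2$ distance $\eps/(2\sqrt n)$ of $p$, a slight relaxation of the proper case. That paper asks for the improper case, for better bounds, and for lower bounds.
\item The same authors and Xu~\cite{A24} show that, with $n/s$ samples and space $k^{1+\rho}$, list-of-points data structures need query time $k^{1-O(\rho/\log s)}$ for large $s$. They match this in the proper case when every $v_i$ is uniform on half of the domain, and ask for a matching bound for general distributions.
\end{itemize}

\paragraph{Our results}
We solve the improper case for general distributions, and determine how the query time depends on $C$.
\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, gives $C=3$ for arbitrary $p$ from $n/s$ samples, with space $\tO(nk+k^{1+\rho})$ and query time $\tO(n+k^{1-\Omega(\eps\rho/\log(2s/\eps))})$. It needs no knowledge of $\OPT$ and covers sample sizes down to $O(\eps^{-2}\log k)$. For fixed $\eps$, the improper case with factor $3$ thus costs no more than the proper half-uniform case, up to a constant in the saving in the exponent.
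\item Theorem~\ref{thm:lower} shows that the factor $3$ cannot be lowered at anything like this speed. In an adaptive list model, which contains the list-of-points model and our own data structures, every $C<3$ needs query exponent $1-\exp(-\Omega(s/\eps^2))$. Theorem~\ref{thm:one} matches this, up to the constant in the exponential, with $C=1$.
\end{itemize}
For example, fix a small $\eps$ and take the sample size of~\cite{A23}, with $n^{1.01}\le k\le n^{O(1)}$. We achieve $C=3$ with space $\tO(nk+k^{1.01})$ and query time $k^{1-\Omega(1/\log\log k)}$. At this sample size even $C=1$ is statistically possible, but in the adaptive list model with polynomial space $C=2.99$ already needs time $\Omega(k/\log k)$. Table~\ref{tab} summarizes the bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{lllll}
\toprule
Setting & Samples & Space & Query time & Reference\\
\midrule
improper, $C=3$ & $\log k$ & $nk$ & $k$ & \cite{Zou26,Good26}\\
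nearly proper & $n/(\log k)^{1/4}$ & $nk^2$ & $n+k^{1-1/(\log k)^{1/4}}$ & \cite{A23}\\
proper, half-uniform & $n/s$ & $nk+k^{1+\rho}$ & $n/s+k^{1-\Omega(\rho/\log s)}$ & \cite{A24}\\
\midrule
improper, $C=3$ & $n/s$ & $nk+k^{1+\rho}$ & $n+k^{1-\Omega(\rho/\log s)}$ & Theorem~\ref{thm:main}\\
improper, $C=1$ & $n/s$ & $nk+k^{1+\rho}$ & $n+k^{1-\exp(-O(s))}$ & Theorem~\ref{thm:one}\\
\midrule
lower bound, any $C$ & $n/s$ & $k^{1+\rho}$ & $k^{1-O(\rho/\log s)}$ & \cite{A24}, Theorem~\ref{thm:lower}(a)\\
lower bound, $C<3$ & $n/s$ & $k^{1+\rho}$ & $k^{1-\exp(-\Omega(s))}$ & Theorem~\ref{thm:lower}(b)\\
\bottomrule
\end{tabular}
\caption{Bounds for fixed $\eps,\rho$ and large $s$. Factors polylogarithmic in $k$ are omitted from space and time, as is a factor $e^{O(s)}$ in the row for $C=1$. The lower bounds are for list models.}\label{tab}
\end{table}

\paragraph{Open questions}
Our upper bound has $\log(2s/\eps)$ where the lower bound has $\log s$, so its dependence on $\eps$ is shown to be tight only when $s\ge\eps^{-\Omega(1)}$. We have not optimized the constants in the exponents. Finally, the lower bounds hold in a restricted model, and we prove nothing about general data structures.

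\subsection{Preliminaries}

Throughout, $k\ge n$, $\eps\in(0,1)$, and $\rho>0$ is a constant. The notation $\tO$ hides factors polynomial in $\log k$ and $1/\eps$, and constants depending on $\rho$. Constants inside exponents are absolute unless we say otherwise. Real arithmetic and random draws have unit cost. Probabilities are over the preprocessing, the samples and the query algorithm, for a fixed input. For $A\subseteq[n]$, the vector $u_A$ agrees with $u$ on $A$ and vanishes elsewhere. We set $\sgn(u)=1$ for $u>0$ and $\sgn(u)=-1$ otherwise.

We use two search primitives, both proved in Appendix~\ref{app:prelim}. The first is a weighted variant of the random-subset filters of~\cite{CP17,A24}.

\begin{lemma}\label{lem:filter}
Let $F_1,\dots,F_k$ be subsets of a finite set $\Omega$ with constant-time membership tests. Let $K\ge2$ be an integer and $\chi=\min\{1/30,\ \rho/\ln(8K)\}$. In time and space $\tO(k^{1+\rho})$ one can build a data structure with the following property. A query consists of a distribution $\mu$ on $\Omega$, stored in an array, with $\max_\omega\mu(\omega)\le K/|\Omega|$, and numbers $a\in[1/4,1]$ and $\Delta\in(0,a]$. In time $\tO(k^{1-\Delta\chi})$ it returns a set $\Lambda\subseteq[k]$ such that, with probability at least $1-k^{-3}$, one of the following holds:
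\begin{enumerate}
\item[(i)] $\Lambda$ contains every $i$ with $\mu(F_i)\ge a$;
\item[(ii)] $\Lambda$ contains at least $k^{0.6}$ indices $i$ with $\mu(F_i)>a-\Delta$.
\end{enumerate}
\end{lemma}

The second is standard, and follows from the first by hyperplane hashing~\cite{Cha02}. In its statement $\tO$ also hides factors polynomial in $1/\Delta$.

\begin{lemma}\label{lem:mips}
Let $u_1,\dots,u_k$ lie in the Euclidean unit ball of $\R^d$, and let $\Delta\in(0,1)$. There is a data structure of size $\tO(d+k^{1+\rho})$ which, given $z$ in the unit ball with $r$ nonzero entries, finds $j$ with $\langle u_j,z\rangle\ge\max_i\langle u_i,z\rangle-\Delta$ with probability at least $1-2k^{-3}$. The query time is $\tO(r+k^{1-\Omega(\Delta\min\{1,\rho\})})$. The preprocessing time is $\tO(d+k^{1+\rho}+r')$, where $r'$ is the total number of nonzero entries of the $u_i$.
\end{lemma}

\section{Motivating our algorithm}\label{sec:motivation}

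In the proper case a natural plan is to filter the hypotheses by how well they fit the samples and then run a selection algorithm on the survivors. In the improper case this runs into two problems. The best hypothesis need not be the one that fits the samples best. Moreover, a filter that only promises to keep a $3$-approximation, followed by a $3$-approximate selection, only guarantees the factor $9$.

We look instead for a \emph{proxy}, meaning a nonnegative vector $q$ with
\begin{equation}\label{eq:proxy}
\|v_i-q\|_1\le\|v_i-p\|_1+O(\eps)\qquad\text{for all }i .
\end{equation}
By the triangle inequality, the hypothesis nearest to $q$ is within $3\OPT+O(\eps)$ of $p$. Since $q$ is known, finding it is an ordinary nearest neighbor query. Condition~\eqref{eq:proxy} is due to Bousquet, Kane and Moran~\cite{BKM19}. It can be tested from samples, because with $\sigma=\sgn(v_i-q)$ we have
\begin{equation}\label{eq:test}
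\|v_i-q\|_1=\langle v_i-q,\sigma\rangle\le\|v_i-p\|_1+\langle p-q,\sigma\rangle .
\end{equation}
The near-linear-time algorithms of~\cite{Zou26,Good26,KST26} find unnormalized proxies by running multiplicative weights over the hypotheses, with the last term of~\eqref{eq:test} as the gain and one sample per round. We adopt this framework. However, those algorithms update all $k$ weights in each round and take weighted medians or quantiles over them, which we cannot afford.

We therefore never store the weights. In each round we draw one hypothesis according to its weight, and a second learner moves the proxy towards it, as in the primal-dual method of~\cite{CHW12}. To draw a hypothesis it is enough to know the few with very large weight. This observation, combined with inner product search, appears in~\cite{MLE17,HCL26}.

The main difficulty is to find these few hypotheses. The test $\sgn(v_i-q)$ depends on a proxy that is unknown at preprocessing time, and $p$ is seen only through a sparse sample. Our solution is to confine the proxy to a grid of $(s/\eps)^{O(1)}$ values. The accumulated gain of $v_i$ then becomes the measure of a set $F_i$ that is \emph{fixed in advance}, under a query distribution whose density is at most $(s/\eps)^{O(1)}$. Lemma~\ref{lem:filter} pays only the logarithm of this density. The multiplicative-weights potential shows that few hypotheses have large gain, which rules out alternative (ii) of that lemma.

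\section{Main algorithm and proof intuition}\label{sec:main}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C_0>0$ such that the following holds whenever $s\ge1$ and $n/s\ge C_0\eps^{-2}\ln k$. Algorithm~\ref{alg:pre} takes time and space $\tO(nk+k^{1+\rho})$. For every distribution $p$, Algorithm~\ref{alg:query} uses at most $n/s$ samples, runs in time
\[
\tO\Big(n+k^{\,1-c\eps\min\{1,\ \rho/\ln(2s/\eps)\}}\Big),
\]
and with probability at least $1-1/k$ returns $j$ with $\|p-v_j\|_1\le3\OPT+\eps$.
\end{theorem}

For fixed $\eps$ and $\rho$, the second term of the query time is $o(k)$, hidden factors included, whenever $\log s=o(\log k/\log\log k)$. The parameters are
\[
\eta=\frac{\eps}{10^5},\quad m=\Big\lfloor\frac n{3s}\Big\rfloor,\quad T=\Big\lceil\frac{\ln k}{\eta^2}\Big\rceil,\quad B=50\eta T,\quad \lambda=\frac{\ln k}{100B},\quad \Gamma=\Big(\frac s\eta\Big)^6 .
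\]
We take $C_0$ large enough that $m\ge12T$, $m\ge n/(4s)$, and $k$ exceeds any absolute constant we need. In particular $sT\le n\le k$.

Let $y_0=\eta/n$, and let $\gamma$ be the smallest number of the form $y_0e^{j\eta}$, with $j$ an integer, that is at least $\Gamma/n$. The \emph{grid} is $Y=\{y_0,y_0e^{\eta},\dots,\gamma\}$. Since $s/\eta^2\le k$, we have $\ln(\gamma/y_0)\le7\ln k$. Put
\[
\Omega=[n]\times Y\times\{\pm1\},\qquad F_i=\{(x,y,b)\in\Omega:\ \sgn(v_i(x)-y)=b\},\qquad K=\lceil\gamma|\Omega|\rceil+1 .
\]
Then $|\Omega|=\tO(n)$ and $\ln(8K)=O(\ln(2s/\eps))$.

As in~\cite{A23}, we treat heavy and light domain elements separately. Here the heavy set $H$ consists of the elements whose empirical probability exceeds $\gamma$. On $H$ we simply learn $p$. On the light set $L=[n]\setminus H$ we run $T$ rounds, maintaining a vector $q_t\in Y^L$, extended by zero to $H$. The tests in round $t$ are
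\[
\sigma_{t,i}=\sgn(v_i-q_t)_L\quad(i\in[k]),\qquad \sigma_{t,0}=0 .
\]
Index $0$ is a dummy hypothesis that keeps the total weight at least $k$. In round $t$ we draw $x_t\sim p$ and $x'_t\sim q_t/\|q_t\|_1$. The true gain of index $i$ and its unbiased estimate are
\[
G_t(i)=\langle p-q_t,\sigma_{t,i}\rangle,\qquad g_t(i)=\sigma_{t,i}(x_t)-\|q_t\|_1\,\sigma_{t,i}(x'_t).
\]
The scores and weights are
\[
S_t(i)=\sum_{\tau<t}g_\tau(i),\qquad w_t(i)=e^{\lambda S_t(i)}\ \ (i\in[k]),\qquad w_t(0)=k,\qquad Z_t=\sum_{i=0}^kw_t(i).
\]
Any one weight can be computed from the history in time $O(T)$. We call $i\in[k]$ \emph{popular} in round $t$ if $w_t(i)\ge k^{0.6}$, and write $P_t$ for the set of popular indices.

\begin{algorithm}[h]
\caption{Preprocessing}\label{alg:pre}
\begin{algorithmic}[1]
\State Store $v_1,\dots,v_k$.
\State Build the data structure of Lemma~\ref{lem:filter} for $F_1,\dots,F_k$ and $K$.
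\State Build the data structure of Lemma~\ref{lem:nn}.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{Improper selection in sublinear time}\label{alg:query}
\begin{algorithmic}[1]
\State $\hat p,\hat p'\gets$ empirical distributions of two independent samples of size $m$
\State $H\gets\{x:\hat p(x)>\gamma\}$; \ $L\gets[n]\setminus H$; \ $r\gets\min(\hat p'_L,\gamma)$; \ $q_1\gets y_0\mathbf 1_L$
\For{$t=1,\dots,T$}
\State Find $P_t$ with one query to the filter (Lemma~\ref{lem:popular})
\State Draw $i_t\in\{0,\dots,k\}$ with probability $w_t(i_t)/Z_t$ (Lemma~\ref{lem:sample})
\State Draw $x_t\sim p$ and $x'_t\sim q_t/\|q_t\|_1$, independently of $i_t$
\State For $x\in L$, set $q_{t+1}(x)\gets q_t(x)e^{\eta\sigma_{t,i_t}(x)}$, clipped to $[y_0,\gamma]$
\EndFor
\State $\bar q\gets\hat p_H+\frac1T\sum_{t\le T}q_t$
\State \textbf{return} the approximate nearest neighbor of $\bar q$ (Lemma~\ref{lem:nn})
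\end{algorithmic}
\end{algorithm}

We analyze the \emph{ideal run}, in which $P_t$ is found by brute force and $i_t$ is drawn with no time limit. The ideal run does not depend on $\hat p'$ or on the randomness of the filter. This is why both can be reused in every round. The lemmas below are proved in Appendix~\ref{app:main}.

\subsection{Auxiliary lemma for heavy elements}

\begin{lemma}\label{lem:heavy}
With probability at least $1-2k^{-3}$,
\[
\|\hat p_H-p_H\|_1\le\eta,\qquad \sum_{x\in L}(p(x)-\gamma)_+\le\eta,\qquad \|r-\hat p'_L\|_1\le2\eta .
\]
\end{lemma}

\subsection{Auxiliary lemmas for light elements}

The proxy has bounded mass, and the drawn hypotheses gain little against it.

\begin{lemma}\label{lem:regret}
We always have $\|q_t\|_1\le3$. On the event of Lemma~\ref{lem:heavy}, $\sum_{\tau\le t}G_\tau(i_\tau)\le13\eta T$ for all $t\le T$.
\end{lemma}

It follows that the total weight grows slowly. The score $S_t$ is quick to evaluate, but it rests on only $T$ samples, which is too sparse for the filter. For searching we use the \emph{dense score}
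\[
\tilde S_t(i)=\sum_{\tau<t}\langle r-q_\tau,\sigma_{\tau,i}\rangle .
\]

\begin{lemma}\label{lem:weights}
With probability $1-O(k^{-3})$, the event of Lemma~\ref{lem:heavy} holds and the ideal run satisfies, for all $t\le T+1$ and $i\in[k]$,
\[
Z_t\le2k^{1.03},\qquad \Big|S_t(i)-\sum_{\tau<t}G_\tau(i)\Big|\le B,\qquad \Big|\tilde S_t(i)-\sum_{\tau<t}G_\tau(i)\Big|\le B .
\]
\end{lemma}

The next two lemmas implement a round in sublinear time.

\begin{lemma}\label{lem:popular}
Fix samples and an ideal run satisfying Lemma~\ref{lem:weights}, and fix $t$. Given the history before round $t$, the set $P_t$ can be found in time $\tO(n+k^{1-37\eta\chi})$, where $\chi$ is as in Lemma~\ref{lem:filter}. The procedure fails with probability at most $k^{-3}$ over the randomness of the filter.
\end{lemma}

\begin{lemma}\label{lem:sample}
Given $P_t$, rejection sampling draws an index with law exactly $w_t/Z_t$. It stops within time $\tO(|P_t|+k^{0.6})$ with probability at least $1-k^{-3}$.
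\end{lemma}

\paragraph{Putting it all together: Proof of Theorem~\ref{thm:main}}
No weight exceeds $Z_{T+1}$, so by Lemma~\ref{lem:weights} every hypothesis has average gain $O(\eta)$. By~\eqref{eq:test}, the vector $\bar q$ is then a proxy. The last step uses the following lemma. The full argument is in Appendix~\ref{app:proof}.

\begin{lemma}\label{lem:nn}
With preprocessing time and space $\tO(nk+k^{1+\rho})$, one can answer the following query in time $\tO(n+k^{1-\Omega(\eps\min\{1,\rho\})})$, with probability at least $1-2k^{-3}$. Given $q\ge0$ with $\|q\|_1\le4$, find $j$ with $\|v_j-q\|_1\le\min_i\|v_i-q\|_1+\eps/2$.
\end{lemma}

\section{The threshold at approximation factor three}\label{sec:threshold}

Since the sample size may depend on $n$, factors below $3$ are not ruled out. Indeed, for fixed $\eps$, the distance to a known distribution can be estimated from $O(n/\log n)$ samples by polynomial approximation~\cite{VV11,JHW18}. Writing an estimator of this type as an inner product gives the following theorem, proved in Appendix~\ref{app:one}.

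\begin{theorem}\label{thm:one}
There is an absolute constant $C_1$ such that the following holds for $s\ge1$ and $n\ge e^{C_1s/\eps^2}\ln k$. There is a data structure with polynomial preprocessing that uses $n/s$ samples and, with probability at least $1-1/k$, returns $j$ with $\|p-v_j\|_1\le\OPT+\eps$. Up to a factor $e^{O(s/\eps^2)}$, its space is $\tO(nk+k^{1+\rho})$ and its query time is $\tO(n+k^{1-\min\{1,\rho\}\exp(-O(s/\eps^2))})$.
\end{theorem}

The saving in the exponent has dropped from $1/\log s$ to $e^{-O(s)}$. We show that this drop occurs as soon as $C<3$. The usual model for such bounds is the list-of-points model~\cite{ALRW17,AK20,A24}, in which the lists to scan depend only on the query. Algorithm~\ref{alg:query} chooses lists according to what it has already read, so we work in a larger model.

\begin{definition}[Adaptive list model]
Before seeing the data, the data structure chooses, possibly at random, sets $A_1,\dots,A_M$ of pairs (index, distribution). The $j$th list holds the pairs $(i,v_i)\in A_j$ in increasing order of $i$. The \emph{space} is $M$ plus the total length of the lists. In one \emph{step}, the query algorithm names a list and either reads its next entry in full or learns that none is left. It knows the samples and the sets $A_j$, may compute freely between steps, and must output an index that it has read. The \emph{query time} is the maximum number of steps.
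\end{definition}

Theorems~\ref{thm:main} and~\ref{thm:one} fit this model, with space $\tO(k^{1+\rho})$ and $e^{O(s/\eps^2)}\tO(k^{1+\rho})$ respectively. They use the lists of Lemma~\ref{lem:filter}, in which the membership of $i$ depends only on $v_i$ and on random bits, together with one singleton list for each index.

\begin{theorem}\label{thm:lower}
For every $C\ge1$ there are $\eps_0,C_2>0$ such that the following holds for $\eps\le\eps_0$, $s\ge2$ and $n/s\ge C_2\ln k$. Consider a data structure in the adaptive list model with expected space at most $k^{1+\rho}$ that achieves~\eqref{eq:goal} with probability $0.9$ from $n/s$ samples. Its query time is $\Omega(k^{1-\psi}/\log k)$, where
\begin{enumerate}
\item[(a)] $\psi=O(\eps\rho/\log s+\eps/\sqrt s)$ for every $C$, even in the proper case;
\item[(b)] $\psi=(1+\rho)\exp(-\Omega_C(s/\eps^2))$ if $C<3$.
\end{enumerate}
\end{theorem}

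For constant $\eps$ and non-adaptive queries, part (a) is essentially the bound of~\cite{A24}. We include it so that our upper and lower bounds refer to the same model. Part (b) is the new statement. Its instance is in the spirit of the factor-$3$ lower bounds of~\cite{BKM19,AACS26}, and uses moment matching as in~\cite{WY16,JHW18}. Each hypothesis is the uniform distribution with sparse random bumps. The query follows the bumps of one hypothesis, but has rare large deviations that make the count of every domain element almost independent of that hypothesis. Hypercontractivity then limits what any list can achieve, as in~\cite{ALRW17,AK20}. The proof is in Appendix~\ref{app:lower}.

\section{Conclusion}

Sublinear-time density estimation needs no assumption on the query distribution. For fixed accuracy, the factor $3$ is available at the same trade-off between samples, space and time that the proper case requires in the list model. In that model it is also the smallest such factor, even at sample sizes where the factor $1$ is statistically attainable.

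\appendix

\section{Omitted Proofs of the Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
If $K>k^{0.1}$, then $k^{\Delta\chi}\le e^{10\rho}$ and we return $[k]$. Otherwise let $\ell=\lfloor\chi\ln k\rfloor$.

A \emph{table} consists of independent uniform elements $\omega_{j,h}\in\Omega$, for $j\in[\ell]$ and $h\in[K]$. For each $(h_1,\dots,h_\ell)\in[K]^\ell$ it stores the list of those $i$ for which $F_i$ contains all of $\omega_{1,h_1},\dots,\omega_{\ell,h_\ell}$. We build $R=\lceil2\cdot8^\ell\ln k\rceil=\tO(k^{0.07})$ independent tables. This takes time and space $\tO((8K)^\ell k)=\tO(k^{1+\rho})$.

To probe a table, accept each pair $(j,h)$ independently with probability $\mu(\omega_{j,h})|\Omega|/K$. If some level $j$ has no accepted pair, skip the table. Otherwise let $h_j$ be the first accepted position on level $j$, and read the list $(h_1,\dots,h_\ell)$. The probability that a given pair is accepted and carries the element $\omega$ is $\mu(\omega)/K$. So each level succeeds with probability $\theta=1-(1-1/K)^K\ge1/2$, and the element it then selects has law $\mu$. Hence the probe reports $i$ with probability $(\theta\mu(F_i))^\ell$.

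We probe $R_a=\lceil2(\theta a)^{-\ell}\ln k\rceil\le R$ tables. Call $i$ \emph{near} if $\mu(F_i)\ge a$ and \emph{far} if $\mu(F_i)\le a-\Delta$. A near index is absent from all the selected lists with probability at most $k^{-2}$. The expected number of far entries in these lists is at most
\[
kR_a\big(\theta(a-\Delta)\big)^\ell\le3k\ln k\cdot e^{-\Delta\ell}\le9k^{1-\Delta\chi}\ln k=:Q .
\]
So with probability at least $1/2$, all near indices are present and there are at most $4Q$ far entries.

We stop reading after $4Q+Rk^{0.6}$ entries, and let $\Lambda$ be the set of indices read. On the event above, if we finish the lists then (i) holds. If we stop early, we have read at least $Rk^{0.6}$ entries that are not far. An index occurs at most once per table, so (ii) holds. The time is $\tO(RK+Q+Rk^{0.6})=\tO(k^{1-\Delta\chi})$, because $\Delta\chi\le1/30$. Finally, take the union of the outputs of $\lceil3\log_2k\rceil$ independent copies. Both (i) and (ii) are preserved under unions.
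\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mips}]
Let $t_i=\langle u_i,z\rangle$. The unit vectors
\[
u_i'=\big(u_i/2,\ \sqrt{1-\|u_i\|_2^2/4},\ 0\big),\qquad z'=\big(z/2,\ 0,\ \sqrt{1-\|z\|_2^2/4}\big)
\]
have inner product $t_i/4$. A Gaussian random hyperplane through the origin leaves them on the same side with probability $A(t_i)$, where $A(t)=1-\arccos(t/4)/\pi$. On $[-1,1]$ we have $A\ge0.4$ and $A'\ge1/13$. Take $b=O(\Delta^{-2}\log k)$ hyperplanes. With probability $1-k^{-3}$, every empirical agreement rate $\hat A_i$ is within $\Delta/60$ of $A(t_i)$.

Let $\Omega=[b]\times\{\pm1\}$. Let $F_i$ record the side of $u_i'$ for each hyperplane, and let $\mu$ be uniform on the corresponding set for $z'$. Then $\mu(F_i)=\hat A_i$, and Lemma~\ref{lem:filter} applies with $K=2$. Query it with gap $\Delta/60$ at every multiple $a\in[1/4,1]$ of $\Delta/60$, and return the reported index $j$ with the largest $\hat A_j$. The query with the largest $a\le\max_i\hat A_i$ reports, in either alternative, an index whose rate is at least $\max_i\hat A_i-2\Delta/60$. So $A(t_j)\ge\max_iA(t_i)-4\Delta/60$, which gives $t_j\ge\max_it_i-\Delta$.
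\end{proof}

\section{Omitted Proofs of Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
For fixed $\sigma\in\{-1,0,1\}^n$, Hoeffding's inequality gives $\Pr[\langle\hat p-p,\sigma\rangle>\eta]\le e^{-\eta^2m/2}$. The number of such $\sigma$ with at most $n/\Gamma$ nonzero entries is at most $(2e\Gamma)^{n/\Gamma}$, and
\[
\frac n\Gamma\ln(2e\Gamma)\le\frac n{\sqrt\Gamma}\le4\eta^3m\le\frac{\eta^2m}4 .
\]
So, except with probability $e^{-\eta^2m/4}\le k^{-3}$, we have $\|\hat p_A-p_A\|_1\le\eta$ for every $A$ with $|A|\le1/\gamma$. The same holds for $\hat p'$.

Every distribution exceeds $\gamma$ on at most $1/\gamma$ elements. Taking $A=H$ gives the first claim. On $A=\{x\in L:p(x)>\gamma\}$ we have $p-\gamma\le p-\hat p$, which gives the second. On $A=\{x\in L:\hat p'(x)>\gamma\}$ we have $\hat p'-\gamma\le|\hat p'-p|+|p-\hat p|$, which gives the third.
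\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
We have $\|q_1\|_1\le\eta$. If $i_t=0$, then $q_{t+1}=q_t$. Otherwise let $U$ be the mass of $q_t$ on the coordinates where $v_{i_t}>q_t$, so that $U\le1$. Clipping from below adds at most $ny_0(1-e^{-\eta})$. Therefore
\[
\|q_{t+1}\|_1\le e^\eta U+e^{-\eta}(\|q_t\|_1-U)+\eta(1-e^{-\eta})\le e^{-\eta}\|q_t\|_1+(1-e^{-\eta})(e^\eta+1+\eta).
\]
Since $e^\eta+1+\eta\le3$, induction gives the first claim.

Let $z$ be $p$ clipped to $[y_0,\gamma]$ on $L$, and zero on $H$. By Lemma~\ref{lem:heavy}, $\|z-p_L\|_1\le2\eta$. Consider the potential
\[
\Phi(q)=\sum_{x\in L}\Big(z(x)\ln\frac{z(x)}{q(x)}-z(x)+q(x)\Big)\ge0 .
\]
We have $\Phi(q_1)\le(1+\eta)\ln(\gamma/y_0)+\eta\le8\ln k$. Each summand is convex in $q(x)$ with its minimum at $z(x)\in[y_0,\gamma]$, so clipping does not increase $\Phi$. Using $e^u\le1+u+u^2$ for $|u|\le1$,
\[
\Phi(q_{\tau+1})-\Phi(q_\tau)\le-\eta\langle z-q_\tau,\sigma_{\tau,i_\tau}\rangle+3\eta^2 .
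\]
Summing, $\sum_{\tau\le t}\langle z-q_\tau,\sigma_{\tau,i_\tau}\rangle\le8\eta^{-1}\ln k+3\eta T\le11\eta T$. Replacing $z$ by $p_L$ adds at most $2\eta T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Condition on $\hat p$. By Lemma~\ref{lem:regret}, $|g_t(i)|\le4$ and $|G_t(i)|\le4$. Let $\bar g_t=\sum_{i=0}^kw_t(i)g_t(i)/Z_t$. Given the earlier rounds, $g_t(i)$ has mean $G_t(i)$, and $i_t$ has law $w_t/Z_t$. So $g_t(i)-G_t(i)$ and $\bar g_t-G_t(i_t)$ are martingale differences bounded by $8$. By Azuma's inequality, a given partial sum of either sequence exceeds $B$ in absolute value with probability at most $2e^{-B^2/(128T)}\le2k^{-19}$. There are $O(k^2)$ such sums, so we may assume that none does. This gives the claim about $S_t$.

By Hoeffding's lemma,
\[
\ln\frac{Z_{t+1}}{Z_t}=\ln\sum_{i=0}^k\frac{w_t(i)}{Z_t}e^{\lambda g_t(i)}\le\lambda\bar g_t+8\lambda^2 .
\]
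By Lemma~\ref{lem:regret}, $\sum_{\tau<t}\bar g_\tau\le B+13\eta T\le2B$. Also $2\lambda B=0.02\ln k$ and $8\lambda^2T\le0.01\ln k$. As $Z_1=2k$, we get $Z_t\le2k^{1.03}$.

For the last claim let $f=\sum_{\tau<t}\sigma_{\tau,i}$. This vector is supported on $L$ and bounded by $T$, and in the ideal run it is independent of $\hat p'$. So $|\langle\hat p'-p,f\rangle|\le\eta T$ except with probability $2e^{-\eta^2m/2}\le2k^{-6}$. Take a union bound over $t$ and $i$. By Lemma~\ref{lem:heavy},
\[
\Big|\tilde S_t(i)-\sum_{\tau<t}G_\tau(i)\Big|=|\langle r-p,f\rangle|\le3\eta T\le B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:popular}]
For $x\in[n]$ and $y\in Y$, let $c(x,y)$ be the number of $\tau<t$ with $q_\tau(x)=y$. This is zero for $x\in H$. Define a measure on $\Omega$ by
\[
\nu(x,y,+1)=r(x)\,c(x,y),\qquad \nu(x,y,-1)=y\,c(x,y).
\]
Its total mass is $\sum_{\tau<t}(\|r\|_1+\|q_\tau\|_1)\le4T$, and each of its values is at most $\gamma T$. Moreover,
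\[
\nu(F_i)-\nu(\Omega\setminus F_i)=\sum_{x,y}c(x,y)\,(r(x)-y)\,\sgn(v_i(x)-y)=\tilde S_t(i).
\]
Let $\mu$ be $\nu/(4T)$ plus the constant that makes it a distribution. It can be written down in time $\tO(n)$, and $\mu(\omega)\le\gamma/4+1/|\Omega|\le K/|\Omega|$. Each $F_i$ contains exactly half of $\Omega$, so
\[
\mu(F_i)=\frac12+\frac{\tilde S_t(i)}{8T}.
\]
Query the filter with $a=\frac12+\frac{58B}{8T}\le1$ and $\Delta=\frac{6B}{8T}=37.5\eta$.

By Lemma~\ref{lem:weights}, $|S_t(i)-\tilde S_t(i)|\le2B$. If $\mu(F_i)>a-\Delta$, then $\tilde S_t(i)>52B$, so $S_t(i)>50B$ and $w_t(i)>k^{0.5}$. There are at most $Z_t/k^{0.5}\le2k^{0.53}<k^{0.6}$ such indices. So alternative (ii) of Lemma~\ref{lem:filter} is impossible, and (i) holds with probability at least $1-k^{-3}$.

A popular index has $S_t(i)\ge60B$, hence $\tilde S_t(i)\ge58B$, and so it lies in $\Lambda$. Computing $w_t(i)$ for each $i\in\Lambda$ now yields exactly $P_t$.
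\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $W=k+\sum_{i\in P_t}w_t(i)$. One trial proceeds as follows. With probability $W/(W+k^{1.6})$, output an index of $\{0\}\cup P_t$ chosen in proportion to its weight. Otherwise pick $i\in[k]$ uniformly and, if $i\notin P_t$, output it with probability $w_t(i)/k^{0.6}$.

A trial outputs each index $i$ with probability $w_t(i)/(W+k^{1.6})$, so the first output has the required law. Since $W\ge k$, a trial succeeds with probability at least $1/(1+k^{0.6})$. Hence $O(k^{0.6}\log k)$ trials suffice with probability $1-k^{-3}$. After computing prefix sums over $P_t$, each trial takes time $\tO(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nn}]
Let $h=\eps/(16n)$. For $u\ge0$ with $\|u\|_1\le4$, let $\phi(u)$ be $\sqrt h/2$ times the indicator vector of $\{(x,l)\in[n]\times\mathbb Z:1\le l\le u(x)/h\}$. It has norm at most $1$, dimension $O(n^2/\eps)$, and $O(n/\eps)$ nonzero entries. Also
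\[
0\le\sum_x\min(v_i(x),q(x))-4\langle\phi(v_i),\phi(q)\rangle\le\frac\eps{16},\qquad
\|v_i-q\|_1=1+\|q\|_1-2\sum_x\min(v_i(x),q(x)).
\]
Lemma~\ref{lem:mips} with $\Delta=\eps/32$ therefore gives additive error at most $2(4\Delta+\eps/16)\le\eps/2$. The resource bounds follow because $n\le k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

The algorithm uses $2m+T\le n/s$ samples. We abort a round if the sampler exceeds the time bound of Lemma~\ref{lem:sample}, so the running time is bounded in the worst case. There are $T=\tO(1)$ rounds and $\ln(8K)=O(\ln(2s/\eps))$. The stated time and space thus follow from Lemmas~\ref{lem:filter}, \ref{lem:popular}, \ref{lem:sample} and~\ref{lem:nn}.

For correctness, couple the real and the ideal run by giving them the same samples and the same random choices in lines 5 and 6. The filter queries generated by the ideal run and $\hat p'$ are independent of the filter's randomness. By Lemmas~\ref{lem:weights}--\ref{lem:sample} and a union bound over the $T\le k$ rounds, with probability $1-O(k^{-2})$ the conclusions of Lemma~\ref{lem:weights} hold, each of these queries yields $P_t$, and no round is aborted. In that case the two runs coincide, by induction on $t$.

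On this event, every $i\in[k]$ satisfies $e^{\lambda S_{T+1}(i)}\le Z_{T+1}\le k^{2.03}$. Hence $S_{T+1}(i)\le203B$ and $\sum_{t\le T}G_t(i)\le204B=10200\,\eta T$. By convexity and~\eqref{eq:test} restricted to $L$,
\[
\|(v_i-\bar q)_L\|_1\le\frac1T\sum_{t\le T}\|(v_i)_L-q_t\|_1\le\|(v_i-p)_L\|_1+10200\,\eta .
\]
By Lemma~\ref{lem:heavy}, $\|(v_i-\bar q)_H\|_1\le\|(v_i-p)_H\|_1+\eta$. Together these give
\[
\|v_i-\bar q\|_1\le\|v_i-p\|_1+\eps/8\qquad\text{for all }i\in[k].
\]
We have $\|\bar q\|_1\le4$, and $\bar q$ is independent of the randomness in Lemma~\ref{lem:nn}. Let $v^*$ be a hypothesis closest to $p$. With total failure probability $O(k^{-2})\le1/k$, the output satisfies
\[
\|p-v_j\|_1\le\|p-v^*\|_1+\|v^*-\bar q\|_1+\|\bar q-v_j\|_1\le\OPT+2\|v^*-\bar q\|_1+\frac\eps2\le3\OPT+\eps .\qed
\]

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

Notation in this appendix and the next is independent of Section~\ref{sec:main}. Let $\eps'=\eps/20$, $m=n/(2s)$ and $D=\lceil C's/\eps^2\rceil$ for a large absolute constant $C'$. We draw $\Poi(m)$ samples, and abort in the event, of probability $e^{-\Omega(m)}$, that this number exceeds $2m$. The counts $N_x\sim\Poi(u_x)$ are independent, with $u_x=mp(x)$.

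Fix a hypothesis $v$ and put $y_x=mv(x)$. Then $\|p-v\|_1=2-2o(v)$, where $o(v)=\frac1m\sum_x\min(u_x,y_x)$. So it suffices to maximize $o(v)$ approximately.

\paragraph{Polynomial approximation.}
We use Jackson's theorem~\cite{DeL93}: an even $2\pi$-periodic function with Lipschitz constant $L$ is uniformly within $O(L/D)$ of an even trigonometric polynomial of degree at most $D$. For $0\le y\le D$, apply it to
\[
\vartheta\mapsto\min\{y,\ -D\ln\cos^2(\vartheta/2)\}.
\]
Where the second term is the smaller, the derivative has absolute value $D|\tan(\vartheta/2)|\le D\sqrt{e^{y/D}-1}\le\sqrt{2yD}$. An even trigonometric polynomial of degree $D$ is a polynomial of degree $D$ in $\cos^2(\vartheta/2)$. Substituting $\cos^2(\vartheta/2)=e^{-u/D}$, we obtain coefficients $a_l(y)$ with
\begin{equation}\label{eq:jackson}
\Big|\sum_{l=0}^Da_l(y)e^{-lu/D}-\min(u,y)\Big|=O\big(\sqrt{y/D}\big)\qquad\text{for all }u\ge0 .
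\end{equation}
The polynomial $\sum_la_l(y)t^l$ is $O(D)$ on $[0,1]$. Expand it in shifted Chebyshev polynomials, of which the $l$th has coefficients of absolute sum at most $6^l$. This shows $\sum_l|a_l(y)|\le M$ for some $M=e^{O(D)}$. The coefficients are integrals against the Jackson kernel, and can be computed to sufficient accuracy in polynomial time.

\paragraph{The estimator.}
Define
\[
\hat o(v)=\frac1m\sum_{x:\,y_x\le D}\ \sum_{l=0}^Da_l(y_x)\Big(1-\frac lD\Big)^{N_x}+\frac1m\sum_{x:\,y_x>D}\min(N_x,\lfloor y_x\rfloor),
\]
with $0^0=1$. There are four sources of error, each at most $\eps'$.

Since $\E(1-l/D)^{N_x}=e^{-lu_x/D}$, by~\eqref{eq:jackson} and Cauchy--Schwarz the first part has bias $\frac1m\sum_xO(\sqrt{y_x/D})=O(\sqrt{s/D})\le\eps'$. Its terms are independent and bounded by $M/m$. So it deviates from its mean by more than $\eps'$ with probability at most $2\exp(-\eps'^2m^2/(2nM^2))$.

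The second part has at most $m/D$ terms, so rounding $y_x$ costs at most $1/D\le\eps'$. For fixed signs $\sigma_x$ and $0\le t\le1$ we have $\E\exp(t\sum_x\sigma_x(N_x-u_x))\le e^{mt^2}$. Take $t=\eps'/2$ and a union bound over the signs. Then the sum of $|N_x-u_x|$ over these terms exceeds $\eps'm$ with probability at most $2^{m/D}e^{-\eps'^2m/4}\le e^{-\eps'^2m/8}$.

If $C_1$ is large, all the failure probabilities above are at most $k^{-4}$. So with probability $1-O(k^{-3})$ we have $|\hat o(v_i)-o(v_i)|\le4\eps'$ for every $i$.

\paragraph{Search.}
The quantity $\hat o(v)$ is the inner product of the two vectors
\begin{align*}
&m^{-1/2}\Big(\big(a_l(y_x)\mathbf 1[y_x\le D]\big)_{x,\,0\le l\le D},\ \big(\mathbf 1[y_x>D,\ l\le y_x]\big)_{x,\,1\le l\le m}\Big),\\
&m^{-1/2}\Big(\big((1-l/D)^{N_x}\big)_{x,\,0\le l\le D},\ \big(\mathbf 1[l\le N_x]\big)_{x,\,1\le l\le m}\Big).
\end{align*}
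The first depends only on $v$, and the second only on the samples. Their squared norms are at most $2sM^2+1$ and $2s(D+1)+2$. They have dimension $O(n^2)$ and $O(nD)$ nonzero entries. After rescaling, Lemma~\ref{lem:mips} with $\Delta=e^{-O(D)}$ finds $j$ that maximizes $\hat o$ up to $\eps'$, within the stated bounds. Then $o(v_j)\ge\max_io(v_i)-9\eps'$, so $\|p-v_j\|_1\le\OPT+18\eps'\le\OPT+\eps$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Both parts use a \emph{planted instance} of the following form. Fix $\beta\le1/2$, a law on $\{-1,0,1\}$, and distributions $\mu_{-1},\mu_0,\mu_1$ on $[0,\infty)$. Put $\lambda=2/s$.
\begin{itemize}
\item Draw $\xi_1,\dots,\xi_k\in\{-1,0,1\}^n$ with i.i.d.\ entries from the given law, and let $v_i$ be proportional to $1+\beta\xi_i$.
\item Draw $i^*\in[k]$ uniformly. Independently for each $x$, draw $X_x\sim\mu_{\xi_{i^*}(x)}$. Let $p$ be proportional to $X$.
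\item Give the algorithm independent counts $N_x\sim\Poi(\lambda X_x)$.
\end{itemize}
Listed in random order, the counted elements are i.i.d.\ samples from $p$. If $\sum_xX_x\ge0.9n$, there are at least $n/s$ of them with probability $0.99$. In both parts we check that, with probability at least $0.97$, this sum condition holds and $i^*$ is the only index satisfying~\eqref{eq:goal}. A data structure as in the theorem then finds $i^*$ from $N$ with probability at least $0.8$.

\subsection{From weak correlation to a query lower bound}

Let $(\xi,N)$ denote the pair $(\xi_{i^*}(x),N_x)$ at a single coordinate, and put
\[
h(\xi,N)=\frac{\Pr[N\mid\xi]}{\Pr[N]}-1 .
\]

\begin{lemma}\label{lem:hyper}
Suppose that $|h(\xi,N)|\le\phi(N)$ always, and that $\tau,\tau'\in(0,1/2]$ satisfy $\E[\phi(N)^2e^{2\phi(N)/\tau}]\le\tau\tau'$. Then for $n$ independent copies $(\vec\xi,\vec N)$ and all sets $A,B$,
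\[
\Pr[\vec\xi\in A,\ \vec N\in B]\le\Pr[\vec\xi\in A]^{1-\tau'}\,\Pr[\vec N\in B]^{1-\tau}.
\]
\end{lemma}

\begin{proof}
It suffices to show $\E[f(\xi)g(N)]\le\|f\|_{1/(1-\tau')}\|g\|_{1/(1-\tau)}$ for bounded $f,g\ge0$. Applying this to one coordinate at a time gives the same inequality for $n$ copies, and we then take indicator functions.

Normalize $\E f=\E g=1$, and write $\mathrm{Ent}(f)=\E[f\ln f]$. By Jensen's inequality, $\E f^{r}\ge e^{(r-1)\mathrm{Ent}(f)}$ for $r>1$. So the product of the two norms is at least $\exp(\tau'\mathrm{Ent}(f)+\tau\mathrm{Ent}(g))$.

Let $d=\E|f-1|\le2$. Pinsker's inequality gives $d^2/2\le\mathrm{Ent}(f)$. Let $\Psi(N)=\E_{\xi'}[h(\xi',N)(f(\xi')-1)]$, where $\xi'$ is an independent copy of $\xi$. The function $h$ has mean zero in each argument separately under the marginal laws. Therefore $\E[fg]=1+\E[g\Psi]$, $\E\Psi=0$ and $|\Psi|\le d\phi$. By the Donsker--Varadhan inequality and $e^u\le1+u+\frac{u^2}2e^{|u|}$,
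\[
\E[g\Psi]\le\tau\mathrm{Ent}(g)+\tau\ln\E e^{\Psi/\tau}\le\tau\mathrm{Ent}(g)+\frac{d^2}{2\tau}\E[\phi^2e^{2\phi/\tau}]\le\tau\mathrm{Ent}(g)+\tau'\mathrm{Ent}(f).
\]
The claim follows from $1+u\le e^u$.
\end{proof}

\begin{lemma}\label{lem:adaptive}
Under the hypothesis of Lemma~\ref{lem:hyper}, consider a data structure in the adaptive list model with expected space at most $S=k^{1+\rho}$ that finds $i^*$ with probability at least $0.8$. Its query time $t$ is $\Omega(k^{1-2(\tau'+\rho\tau)}/\log k)$.
\end{lemma}

\begin{proof}
By Markov's inequality we can fix all internal randomness so that the success probability is at least $0.7$ and the expected space, over the random dataset, is at most $10S$. Let $a_{j,i}=\Pr[(i,v_i)\in A_j]$.

For each list $j$, cut $[k]$ greedily into intervals, called \emph{cells}, on which $\sum_ia_{j,i}<2$, with sum at least $1$ on every cell but the last. There are at most $\sum_j(1+\sum_ia_{j,i})\le10S$ cells in total.

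Generate the instance as follows. Draw a \emph{null} dataset of $k$ i.i.d.\ hypotheses. Independently draw $i^*$ and $(\vec\xi,\vec N)$, and replace hypothesis $i^*$ by the one given by $\vec\xi$. In the null dataset, a non-final cell holds no entry of its list with probability at most $1/e$, independently for different cells of that list. Put $b=\lceil\ln(200S)\rceil$. With probability at least $0.95$, no list has $b$ consecutive empty non-final cells. Fix a null dataset with this property for which the success probability is at least $1/2$.

The \emph{null run} is the run on the null dataset with counts $\vec N$. It depends only on $\vec N$. Each of its steps advances through a range of indices of one list, and we say that it \emph{touches} the cells meeting this range. A step touches at most $b+1$ cells. Let $B_c$ be the set of values of $\vec N$ for which the null run touches cell $c$. Then $\sum_c\Pr[B_c]\le(b+1)t$.

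The real run and the null run agree until one of them reads index $i^*$. The null run ever reads it with probability at most $t/k$. Suppose it does not, but the real run does, first doing so from list $j$. Then $(i^*,v_{i^*})\in A_j$, and at that step the null run touches the cell of list $j$ that contains $i^*$. For a cell $c$ of list $j$, Lemma~\ref{lem:hyper} and concavity bound the probability of this event by
\[
\frac1k\sum_{i\in c}a_{j,i}^{1-\tau'}\Pr[B_c]^{1-\tau}\le(2/k)^{1-\tau'}\Pr[B_c]^{1-\tau}.
\]
Summing over the cells with H\"older's inequality,
\[
\frac12\le\frac tk+(2/k)^{1-\tau'}(10S)^\tau\big((b+1)t\big)^{1-\tau}\le\frac tk+20\,k^{\tau'+\rho\tau}\Big(\frac{(b+1)t}k\Big)^{1-\tau}.
\]
Since $\tau\le1/2$, either $t\ge k/4$ or $(b+1)t/k\ge80^{-2}k^{-2(\tau'+\rho\tau)}$.
\end{proof}

\subsection{Proof of part (a)}

Let $\xi$ be uniform on $\{\pm1\}$, let $\beta=2\eps$, and let $\mu_\xi$ be the point mass at $1+\beta\xi$. Then $p=v_{i^*}$.

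By Hoeffding's inequality and $n\ge C_2\ln k$, with probability $0.99$ each vector $(1+\beta\xi_i)/n$ has mass within $0.1\beta$ of $1$, and any two of them are at $\ell_1$ distance at least $0.9\beta$. Normalizing a nonnegative vector of mass $1+d$ moves it by $|d|$ in $\ell_1$. So every other hypothesis is at distance at least $0.7\beta>\eps$ from $p$.

Here $|h|=|\tanh u|$, where $u=-\lambda\beta+\frac N2\ln\frac{1+\beta}{1-\beta}$. So we may take $\phi(N)=\beta(\lambda+2N)$. Let $\tau=16\beta/\ln s$. Then $e^{2\phi(N)/\tau}\le2s^{N/4}$, and $\Pr[N=l]\le(3/s)^l/l!$. Hence
\[
\E[\phi^2e^{2\phi/\tau}]\le2\beta^2\sum_{l\ge0}(\lambda+2l)^2\frac{(3s^{-3/4})^l}{l!}=O(\beta^2s^{-3/4}),
\]
and we may take $\tau'=O(\beta/\sqrt s)$. Both $\tau$ and $\tau'$ are at most $1/2$ when $\eps_0$ is small. Lemma~\ref{lem:adaptive} completes the proof.\qed

\subsection{Proof of part (b)}

Let $\alpha\le1/100$ be a constant, chosen below in terms of $C$. Let $\Pr[\xi=1]=\Pr[\xi=-1]=\alpha/2$, and set
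\[
\beta=\frac\eps{\alpha^2},\qquad w=\frac\beta\alpha,\qquad D=\Big\lfloor\frac{\alpha^4s}{2500w^2}\Big\rfloor,\qquad R=\Big(\frac{8wD}{\alpha^2}\Big)^2 .
\]
Then $6e\lambda R\le D$. If $\eps_0$ is small in terms of $\alpha$, then for all $s\ge2$ we have $w\le1/2$, $R\ge3$, $D=\Theta_\alpha(s/\eps^2)$, and
\begin{equation}\label{eq:small}
2^{-D/2}\le\alpha^3,\qquad 2^{-D/2}(1+1/\lambda)\le\alpha^2\beta .
\end{equation}
We write $\delta_x$ for a point mass and $\|\cdot\|$ for the total variation norm of a signed measure.

\paragraph{Matching moments.}
Let $Q$ be a polynomial of degree at most $D$, and let $\|Q\|_I$ denote its maximum modulus on a set $I$. Bernstein's inequality~\cite{DeL93} states that $|Q'(x)|\le D\|Q\|_{[0,R]}/\sqrt{x(R-x)}$ for $0<x<R$. So on $[1-w,1+w]$ the polynomial $Q$ varies by at most
\[
\frac{4wD}{\sqrt R}\|Q\|_{[0,R]}=\frac{\alpha^2}2\|Q\|_{[0,R]}.
\]
Let $I=[0,R]\setminus(1-w,1+w)$. It follows that $\|Q\|_{[0,R]}\le2\|Q\|_I$, and therefore $|Q(1\pm\beta)-Q(1\mp w)|\le\alpha^2\|Q\|_I$. By the Hahn--Banach and Riesz theorems, there are signed measures $\kappa_\pm$ on $I$ with $\|\kappa_\pm\|\le\alpha^2$ such that
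\[
Q(1\pm\beta)-Q(1\mp w)=\int Q\,d\kappa_\pm\qquad\text{whenever }\deg Q\le D .
\]
Define $d\omega_\pm=\mp\beta\,d\kappa_\pm/(x-1)$. Then $\|\omega_\pm\|\le\alpha^3$ and $\int|x-1|\,d|\omega_\pm|\le\alpha^2\beta$. Let
\[
\nu_\pm=\delta_{1\pm\beta}+\alpha\,\delta_{1\mp w}+\omega_\pm-\big(1+\alpha+\omega_\pm(I)\big)\delta_1 .
\]
This measure is supported on $[0,R]$ and has norm at most $3$. It annihilates every polynomial $P$ of degree at most $D$. Indeed, writing $P(x)=P(1)+(x-1)Q(x)$ and using $\alpha w=\beta$,
\[
\int P\,d\nu_\pm=\pm\beta\Big(Q(1\pm\beta)-Q(1\mp w)-\int Q\,d\kappa_\pm\Big)=0 .
\]

\paragraph{The three distributions.}
Let $\mathcal E$ be the exponential distribution with mean $1/\lambda$, and let $\zeta=|\omega_+|+|\omega_-|+2^{-D/2}\mathcal E$. By~\eqref{eq:small}, $\|\zeta\|\le3\alpha^3$ and $\int|x-1|\,d\zeta\le3\alpha^2\beta$. Define
\[
\mu_0=(1-\|\zeta\|)\delta_1+\zeta,\qquad \mu_{\pm1}=\mu_0+(1-2\alpha)\nu_\pm .
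\]
Explicitly,
\[
\mu_{\pm1}=(1-2\alpha)(\delta_{1\pm\beta}+\alpha\,\delta_{1\mp w})+c_\pm\delta_1+\zeta_\pm,\qquad \zeta_\pm=\zeta+(1-2\alpha)\omega_\pm\ge2^{-D/2}\mathcal E,
\]
where $c_\pm\ge1-3\alpha^3-(1-2\alpha)(1+\alpha+\alpha^3)\ge0$. So all three are probability distributions.

\paragraph{Counts are almost independent of the hypothesis.}
Under $\mathcal E$, the count equals $l$ with probability $2^{-l-1}$. Hence $\Pr[N=l]\ge2^{-D/2}2^{-l-1}$.

The difference $\Pr[N=l\mid\xi=\pm1]-\Pr[N=l\mid\xi=0]$ is $1-2\alpha$ times the coefficient of $z^l$ in $F(z)=\int e^{\lambda x(z-1)}d\nu_\pm(x)$. The terms of degree at most $D$ in the exponential series integrate to zero. So for $|z|=2$,
\[
|F(z)|\le3\sum_{i>D}\frac{(3\lambda R)^i}{i!}\le3\sum_{i>D}\Big(\frac{3e\lambda R}{D}\Big)^i\le3\cdot2^{-D}.
\]
By Cauchy's estimate, the difference is at most $3\cdot2^{-D-l}$ in absolute value. Consequently $|h|\le\delta:=12\cdot2^{-D/2}$. For small $\eps_0$, Lemma~\ref{lem:hyper} applies with $\phi=\tau=\delta$ and $\tau'=e^2\delta$.

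\paragraph{Only the planted hypothesis is a valid answer.}
Draw $X$ from $\mu_\xi$ by first choosing a component, and write $X=1+U+U'$. Here $U'=X-1$ and $U=0$ if the component is $\zeta$ or $\zeta_\pm$, and $U'=0$ otherwise. Then $\E|U'|\le4\alpha^2\beta$.

If $\xi=0$ then $U=0$. If $\xi=\pm1$, then $U=\pm\beta$ with probability $1-2\alpha$, $U=\mp w$ with probability $\alpha(1-2\alpha)$, and $U=0$ otherwise. So $\E U=0$ and $\E|U|=2\alpha\beta(1-2\alpha)$. For an independent copy $\xi'$ of $\xi$,
\begin{align*}
\E|U-\beta\xi|&\le\alpha(\alpha w+2\alpha\beta)=(1+2\alpha)\alpha\beta,\\
\E|U-\beta\xi'|&\ge\Pr[\xi'=0]\,\E|U|+\beta\Pr[\xi=0,\ \xi'\ne0]\ge(3-7\alpha)\alpha\beta .
\end{align*}

By Markov's inequality, $\frac1n\sum_x|U'_x|\le400\alpha^2\beta$ with probability $0.99$. The averages over $x$ of $U_x$, of $\beta\xi_i(x)$ and of $|U_x-\beta\xi_i(x)|$ have i.i.d.\ terms in an interval of length $2w$. By Hoeffding's inequality, each deviates from its mean by more than $\alpha^2\beta$ with probability at most $2e^{-\alpha^6n/2}$. For large $C_2$, with probability $0.99$ none of these $2k+1$ averages does.

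On these events, $X/n$ and all the vectors $(1+\beta\xi_i)/n$ have mass $1\pm O(\alpha^2\beta)$, so normalizing moves each by $O(\alpha^2\beta)$ in $\ell_1$. With absolute implied constants, we conclude that $\sum_xX_x\ge0.9n$ for small $\eps_0$, and
\[
\|p-v_{i^*}\|_1\le(1+O(\alpha))\,\alpha\beta,\qquad \|p-v_i\|_1\ge(3-O(\alpha))\,\alpha\beta\quad(i\ne i^*).
\]
Since $\eps=\alpha\cdot\alpha\beta$ and $C<3$, we can choose $\alpha$ so small that no $i\ne i^*$ satisfies~\eqref{eq:goal}. Lemma~\ref{lem:adaptive} now gives the theorem with $\psi=2(e^2+\rho)\delta\le(1+\rho)\exp(-\Omega_C(s/\eps^2))$.\qed

\end{document}
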